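\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\SA}{\mathit{SA}}

\title{The Space Cost of Optimal-Time Locating\\ in Compressed Text Indexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The smallest compressed indexes for a text of length $n$ spend $O(\log^\epsilon n)$ time on each occurrence of a pattern, and those that spend constant time are $\log^\epsilon n$ times larger. Christiansen, Ettienne, Kociumaka, Navarro, and Prezza obtained both kinds of index in terms of the smallest attractor size $\gamma$. They asked whether optimal time is possible within the smaller space, $O(\gamma\log(n/\gamma))$ words. We give unconditional cell-probe lower bounds for this question.

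An index of $S$ bits on binary texts needs $\Omega(\log\log n/\log(2+S/n))$ probes to locate a pattern that fits in $O(1)$ words and occurs once. The same number of probes is needed \emph{per occurrence} in a model where the search is free and leaves up to $\log^{1-\epsilon}n$ bits of advice per occurrence, the index chooses the output order, and each occurrence may be computed with the help of the others. In both settings constant time requires $\gamma\log(n/\gamma)\log^{\Omega(1)}n$ words. For indexes of $O(\delta\log(n/\delta))$ words, where $\delta$ is the substring complexity, the cost per occurrence stays superconstant throughout the range $\delta=n^{1-o(1)}$.

As a byproduct, we show that suffix array access, the function $\phi$, and ball inheritance need $\Omega(\log\log n)$ probes in linear space. For ball inheritance this improves the $\Omega(\log\log n/\log\log\log n)$ bound of Gr{\o}nlund and Larsen.
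\end{abstract}

\section{Introduction}

A text index stores a string $T[1\dd n]$ so that the $\occ$ occurrences of a pattern $P[1\dd m]$ can be listed quickly. The suffix tree lists them in time $O(m+\occ)$, but takes $\Theta(n\log n)$ bits. Compressed indexes bring the space close to that of the compressed text, and pay for it in the time per occurrence. On binary texts, compressed suffix arrays offer $O(n)$ bits with $O(\log^\epsilon n)$ time per occurrence, or $O(n\log^\epsilon n)$ bits with constant time, for any constant $\epsilon>0$ \cite{GV05,Rao02}.

The same two options reappear on repetitive texts. Let $\gamma$ be the size of the smallest string attractor of $T$ \cite{KP18}. Christiansen et al.~\cite{CEKNP21} locate in time $O(m+(\occ+1)\log^\epsilon n)$ within $O(\gamma\log(n/\gamma))$ words, and in time $O(m+\occ)$ within $\log^\epsilon n$ times that space. Later indexes replace $\gamma$ by the smaller measure $\delta$ \cite{KNP23,KNO24} and support updates \cite{NT26}, still at a superconstant cost per occurrence. Christiansen et al.\ leave open whether the smaller space allows optimal time and, if not, what the best time is.

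The known lower bounds do not answer this. Some concern indexes with small redundancy \cite{DL03,Gol09}, and others hold for pointer machines and external memory \cite{CHSTV15}. The closest result is due to Gr{\o}nlund and Larsen~\cite{GL16}. They consider \emph{ball inheritance}, the problem behind the best range reporting structures \cite{CLP11}, and prove that $Cn$ words of space force
\[
\Omega\!\left(\frac{\log\log n}{\log C+\log\log\log n}\right)
\]
probes per query. Suffix array access is closely tied to problems of this kind \cite{KK26}. We also recall a 2026 preprint of Kempa and Kociumaka that states a bound of this form directly for suffix arrays, although we could not consult it. We therefore do not claim as new that constant-time suffix array access is impossible in $O(n)$ bits.

Locating, however, can be easier than suffix array access. An index may report the occurrences in any order, it may use whatever it learned while searching for the pattern, and it may derive an occurrence from another one, as the $r$-index does \cite{GNP20}. A lower bound for a single prescribed query excludes none of this.

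\paragraph{Our results}
We prove lower bounds that allow all three. We call an index a \emph{locator} if, after a free search phase that leaves a state, it computes each occurrence from the pattern, the state, the memory, and the other occurrences (Definition~\ref{def:locator}). Our contributions are as follows.

\begin{enumerate}
\item A locator of $S$ bits needs $\Omega(\log\log n/\log(2+S/n))$ reads per occurrence, even with a state of $\log^{1-\epsilon}n$ bits per occurrence. The hard patterns have $m=o(\occ)$, so an additive $O(m)$ term does not hide this cost.
\item With no restriction on the algorithm, the same bound holds for locating a pattern of $O(\log n)$ bits that occurs once. Hence the time $O(\lceil m/\log n\rceil+\occ)$, which is optimal for packed binary patterns, requires $n\log^{\Omega(1)}n$ bits.
\item Within $O(\gamma\log(n/\gamma))$ words, both bounds are $\Omega(\log\log n/\log\log\log n)$. Constant time requires $\log^{\Omega(1)}n$ times that space, which is the overhead that Christiansen et al.\ pay.
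\item Within $O(\delta\log(n/\delta))$ words, a locator needs $\Omega(\log(\log n/r))$ reads per occurrence on texts with $\delta=O(n/2^r)$. This is superconstant whenever $r=o(\log n)$.
\item Suffix array access, the function $\phi$, and ball inheritance need $\Omega(\log\log n/\log(2C))$ probes in $C$ times linear space. This removes the term $\log\log\log n$ from the bound above.
\end{enumerate}

The bounds also hold for randomized algorithms and for the average time per occurrence. We do not settle the question of Christiansen et al.\ in full. We do not exclude an $O(m+\occ)$-time algorithm that is not a locator, that is, one whose occurrences share a constant fraction of a word of intermediate data each. The traversal of secondary occurrences in grammar indexes keeps such data on a stack, and is not a locator in general.

\paragraph{Techniques}
The hard texts encode balls that travel through a random butterfly network, as in the lower bound for ball inheritance \cite{GL16}. A pattern names a node of the network, and its occurrences are the balls in that node. The translation into a text follows the geometric Burrows--Wheeler transform \cite{CHSTV15}. The proof uses cell sampling \cite{Sie04,PTW10,Lar12}: we reveal a small random part of the memory and show that it determines too much of the input.

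The queries that the sample answers completely are not enough for this, because they may all report the same few balls. We use instead the queries that get stuck. If two queries for the same ball ask for the same cell, then a short hint pairs them up, and this reveals the path of the ball between their levels. The common cell need not be in the sample.

Section~\ref{sec:links} shows that such pairs cover a constant fraction of the path of a ball, unless the queries are long. It loses only a constant factor per probe, which gives the improvement over earlier bounds. Section~\ref{sec:routing} turns this into an encoding argument. There we sample balls as well as cells, which lets us handle algorithms that derive occurrences from one another. Section~\ref{sec:texts} builds the texts, and Section~\ref{sec:consequences} derives the results listed above.

\section{Basic Concepts}\label{sec:basics}

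\paragraph{Strings and suffix arrays}
An \emph{occurrence} of $P[1\dd m]$ in $T[1\dd n]$ is a position $i$ such that $T[i\dd i+m-1]=P$. The \emph{suffix array} $\SA[1\dd n]$ lists the starting positions of the suffixes of $T$ in lexicographic order, so the occurrences of $P$ form a range of $\SA$. The function $\phi$ maps $\SA[j]$ to $\SA[j-1]$, for $j>1$.

\paragraph{Measures of repetitiveness}
An \emph{attractor} is a set of positions such that every substring of $T$ has an occurrence containing one of them, and $\gamma$ is the least size of an attractor. If $d_q$ is the number of distinct substrings of length $q$, then $\delta=\max_q d_q/q$. The measure $\gamma$ is at most the number of Lempel--Ziv phrases, up to a constant factor \cite{KP18}. Therefore every binary text has $\gamma=O(n/\log n)$ \cite{LZ76}.

\paragraph{Model of computation}
We use the cell-probe model. The memory consists of cells of $w=\Theta(\log n)$ bits, an address fits in a cell, and computation is free. The space $S$ is measured in bits and includes the text, if it is stored. Logarithms are binary.

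\begin{definition}\label{def:locator}
A \emph{$(b,t)$-locator} is a data structure on $T$ together with a procedure called a \emph{step}. For each pattern $P$ with $\occ\ge1$ occurrences, the locator fixes an order $p_1,\ldots,p_{\occ}$ on them and a \emph{state} of $\lfloor b\cdot\occ\rfloor$ bits. Both may depend on $T$ and $P$ in any way, and they cost nothing. Given $P$, the state, and a number $i$, the step returns $p_i$ after at most $t$ adaptive \emph{reads}. A read is either a probe to the memory or a request for a value $p_j$ with $j\ne i$.
\end{definition}

If a search phase makes $q$ probes, their contents can serve as a state with $b=qw/\occ$. Compressed suffix arrays \cite{GV05}, the FM-index \cite{FM05}, and the $r$-index \cite{GNP20} are locators whose state has $O(1)$ words. On patterns that occur once, every algorithm with $t$ probes is a $(0,t)$-locator.

Our proofs use only a weaker guarantee: on average over the hard inputs and the coins of the algorithm, at least $3/4$ of the steps on the hard patterns return the right value within $t$ reads. By Markov's inequality, the bounds thus apply to expected and amortized costs too.

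\section{Links among Probe Sequences}\label{sec:links}

In this section we study the steps that report one ball, one step per level. All we need to know is that they end with the same answer.

\begin{definition}\label{def:bundle}
A \emph{bundle} consists of a finite set $I$ of integers, called \emph{levels}, and a sequence $s_\ell$ of at most $t+1$ distinct \emph{addresses} for each $\ell\in I$. All the sequences end with the same address.

Given a set of \emph{sampled} addresses, $s_\ell$ \emph{sees} an address $a$ if it contains $a$ and all its addresses before $a$ are sampled. Two levels $\ell<\ell'$ are \emph{linked} if $s_\ell$ and $s_{\ell'}$ see a common address. An integer $y$ is \emph{covered} if $\ell\le y<\ell'$ for some linked levels $\ell$ and $\ell'$.
\end{definition}

From now on each address is sampled independently with probability $p\in(0,1]$, and $B=24/p$.

\begin{definition}
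The \emph{multiplicity} $\mu(a)$ of an address is the number of sequences that contain it, and its \emph{height} is $h(a)=\lfloor\log_B\mu(a)\rfloor$. An integer $e$ is \emph{free} for $s_\ell$ if, for every $j\ge0$, at most $j$ addresses of $s_\ell$ have their height in $[e-j\dd e]$.
\end{definition}

We first find a height that is free for many sequences and is exceeded by few addresses.

\begin{lemma}\label{lem:height}
If $|I|\ge B^{6(t+1)}$, there is an integer $e\ge0$, smaller than the height of the last address, such that
\begin{enumerate}
\item $e$ is free for at least $|I|/2$ sequences, and
\item at most $|I|/(2B^{e+1})$ addresses have height greater than $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
The last address has height $H=\lfloor\log_B|I|\rfloor\ge6(t+1)$. For $e\in[0\dd H-1]$, let $f_e$ be the number of sequences for which $e$ is not free, and let $g_e$ be the number of addresses of height greater than $e$.

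At most $t+1$ integers fail to be free for a given sequence. To see this, take the largest such $e$, and an interval $[e-j\dd e]$ that holds the heights of at least $j+1$ addresses of the sequence. Repeat with the largest non-free integer below $e-j$, and so on. The intervals are disjoint and include all the non-free integers, and none is longer than the number of addresses it holds. Hence $\sum_e f_e\le(t+1)|I|$. Moreover,
\[
\sum_e B^{e+1}g_e=\sum_a\sum_{e=0}^{h(a)-1}B^{e+1}\le2\sum_a\mu(a)\le2(t+1)|I|.
\]
Thus some $e$ satisfies $f_e+B^{e+1}g_e\le3(t+1)|I|/H\le|I|/2$, which gives both claims.
\end{proof}

Fix this $e$. The \emph{target} of $s_\ell$ is its first address of height greater than $e$. It exists because the last address qualifies. Let $U_\ell$ be the set of addresses that precede the target, so that $s_\ell$ sees its target exactly when all of $U_\ell$ is sampled. The next lemma is a second-moment argument, in the manner of percolation on trees \cite{Lyo92}.

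\begin{lemma}\label{lem:reach}
Let $J\subseteq I$ have at least $B^{e+1}/8$ levels, and let $e$ be free for all their sequences. With probability at least $1/2$, some $s_\ell$ with $\ell\in J$ sees its target.
\end{lemma}
\begin{proof}
Let $X$ be the sum of $p^{-|U_\ell|}$ over the levels $\ell\in J$ such that all of $U_\ell$ is sampled. Then
\[
\mathbb E[X]=|J|\qquad\text{and}\qquad \mathbb E[X^2]=\sum_{\ell,\ell'\in J}p^{-|U_\ell\cap U_{\ell'}|}.
\]
Fix $\ell\in J$ and list $U_\ell$ as $a_1,a_2,\ldots$ by nonincreasing height. These heights are at most $e$. Since $e$ is free, fewer than $i$ of them lie in $[e-i+1\dd e]$. Therefore $h(a_i)\le e-i$ and $\mu(a_i)<B^{e-i+1}$.

If $U_{\ell'}$ meets $U_\ell$, and $i$ is the largest index with $a_i\in U_{\ell'}$, then $|U_\ell\cap U_{\ell'}|\le i$. At most $\mu(a_i)$ levels $\ell'$ give a particular $i$. As $pB=24$, we obtain
\[
\sum_{\ell'\in J}p^{-|U_\ell\cap U_{\ell'}|}\le|J|+\sum_{i\ge1}p^{-i}B^{e-i+1}=|J|+\frac{B^{e+1}}{23}\le2|J|.
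\]
By the Cauchy--Schwarz inequality, $\Pr[X>0]\ge\mathbb E[X]^2/\mathbb E[X^2]\ge1/2$.
\end{proof}

\begin{theorem}\label{thm:links}
If $|I|\ge B^{6(t+1)}$, the expected number of covered integers is at least $|I|/48$.
\end{theorem}
\begin{proof}
Group the sequences for which $e$ is free according to their targets. Call a group \emph{large} if it has at least $B^{e+1}/2$ members. By Lemma~\ref{lem:height}, the other groups have at most $|I|/4$ members in total, so the large ones have at least $|I|/4$.

Take a large group of size $G$. Let $J$ and $J'$ be its $\lfloor G/3\rfloor$ lowest and its $\lfloor G/3\rfloor$ highest levels. Since $B\ge24$, we have $\lfloor G/3\rfloor\ge B^{e+1}/8$, so Lemma~\ref{lem:reach} applies to both sets. The two events it provides are increasing in the sample. By Harris's inequality \cite{Har60}, they hold together with probability at least $1/4$.

In that case a level of $J$ and a level of $J'$ see the target of the group, and the remaining levels of the group, at least $G/3$ of them, are covered. Different groups have different levels, so the expected number of covered integers is at least $\frac14\cdot\frac13\cdot\frac{|I|}{4}$.
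\end{proof}

\section{A Lower Bound for Routings}\label{sec:routing}

We now define the problem that our texts will encode. It has positive integer parameters $L\ge2$, $\lambda$, $k$, and $R$. Let $\Sigma$ be an alphabet of $\sigma=2^\lambda$ letters.

\begin{definition}\label{def:routing}
A \emph{node} is a triple $(\ell,\rho,y)$ formed by a \emph{level} $\ell\in[1\dd L]$, a \emph{copy} $\rho\in[1\dd R]$, and a string $y\in\Sigma^L$. Each node has $k$ \emph{slots}, indexed by $[1\dd k]$, so each level has $N=Rk\sigma^L$ slots.

For each $\ell<L$, each $\rho$, and each $v\in\Sigma^{L-1}$, a \emph{switch} is a bijection from the $\sigma k$ slots of the nodes $(\ell,\rho,av)$, $a\in\Sigma$, to the $\sigma k$ slots of the nodes $(\ell+1,\rho,va)$, $a\in\Sigma$. A slot and its image form an \emph{edge}. A \emph{routing} is a choice of all the switches. In a \emph{random} routing they are uniform and independent.
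\end{definition}

The edges form $N$ disjoint paths from level $1$ to level $L$, which we call \emph{balls}. The \emph{name} of a ball is its slot at level $1$. A ball stays in one copy $\rho$ and has a \emph{word} $z\in\Sigma^{2L-1}$, such that its node at level $\ell$ is $(\ell,\rho,z[\ell\dd\ell+L-1])$. Any two of these windows of $z$ overlap. Consequently, \emph{two nodes of a ball determine all its nodes between them}.

A $(b,t)$-locator for routings is defined as in Definition~\ref{def:locator}. The nodes play the role of the patterns, and the names of the $k$ balls in a node play the role of its occurrences. There are $NL$ steps, one for each pair formed by a ball and a level.

\begin{lemma}\label{lem:edges}
Any fixed set of $M$ pairs of slots consists of edges of a random routing with probability at most $(e/\sigma)^M$, where $e$ is Euler's number.
\end{lemma}
\begin{proof}
In a switch with $s=\sigma k$ slots per side, $j$ given pairs are all edges with probability at most $(s-j)!/s!$. Since $s!/(s-j)!\ge(s!)^{j/s}\ge(s/e)^j$, and the switches are independent, the claim follows.
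\end{proof}

Call a pair (ball, level) \emph{isolated} if no other ball shares its node both at that level and at an adjacent level. In that case, any other ball in its node shares no node with it at any other level, because two common nodes force common nodes in between.

\begin{lemma}\label{lem:isolated}
In a random routing, the expected fraction of pairs that are not isolated is at most $2k/\sigma$.
\end{lemma}
\begin{proof}
Two given slots of a node are sent to the same node of the next level with probability $(k-1)/(\sigma k-1)\le1/\sigma$. The same holds towards the previous level. For a given slot, take a union bound over the other $k-1$ slots of its node and the two directions.
\end{proof}

\begin{theorem}\label{thm:routing}
There is a constant $\kappa$ such that, if $\lambda\ge\kappa(b+\log(kwL))$, every $(b,t)$-locator for routings that uses $S$ bits satisfies
\[
t+1=\Omega\!\left(\frac{\log L}{\log(2+S/(NL\lambda))}\right).
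\]
\end{theorem}
\begin{proof}
Let $C=\max(1,S/(NL\lambda))$, $c=1/384$, $p=c^2/(64C)$, and $B=24/p$. Since $B=O(C)$, it suffices to refute the assumption
\[
L/4\ge B^{6(t+1)},
\]
which implies $t<L$. We fix the coins of the locator so that, on a random routing, an expected fraction of at least $3/4$ of the steps is correct. We stop every step after $t$ reads.

\medskip\noindent\emph{Usable pairs.}
A pair (ball, level) is \emph{usable} if it is isolated and its step is correct. For large $\kappa$ we have $2k/\sigma\le1/8$, so by Lemma~\ref{lem:isolated} the expected fraction of usable pairs is at least $5/8$. With probability at least $1/4$, then, at least half of the pairs are usable. We call such a routing \emph{good}.

The \emph{run} of a step lists the cells it probes and the balls it requests, in order, followed by the name it returns, if any. Cells, requested balls, and returned names are three disjoint kinds of addresses. A cell or a name is \emph{heavy} if it appears in the runs of more than $D=16wL$ steps. There are at most $tNL/D$ heavy cells and at most $NL/D$ heavy names.

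Say that a ball is \emph{active} if its name is not heavy and it has at least $L/4$ usable levels. In a good routing, the number of usable pairs that belong to active balls is at least
\[
NL/2-NL/4-NL^2/D\ge NL/8.
\]

\medskip\noindent\emph{The sample.}
We sample each cell and each ball, identified by its name, with probability $p$, independently of each other and of the routing. For an active ball, take the runs of its steps at its usable levels, and delete the heavy cells and the repeated addresses. This yields a bundle to which Theorem~\ref{thm:links} applies.

By isolation, a requested ball appears in only one sequence of the bundle. So the common address of a link is always a cell or a name, and it is not heavy.

Let $X\le NL$ be the number of covered integers, summed over the bundles of all the active balls. For a good routing, $\mathbb E[X]\ge cNL$. Hence $X\ge M=\lceil cNL/2\rceil$ with probability at least $c/2$.

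\medskip\noindent\emph{The message.}
We describe $X$ edges of the routing to a decoder who knows the sample. The message has five parts.
\begin{enumerate}
\item The states of all the nodes.
\item For each slot at a level below $L$, the index of its image within its node. For each step, the index of the slot that holds its ball.
\item The addresses and contents of the heavy cells.
\item The contents of the sampled cells, and the last $L-1$ letters of the word of each sampled ball.
\item For each step that is the lower end of a link, a hint to its highest partner, as described below.
\end{enumerate}

The name of a sampled ball gives the first $L$ letters of its word. With parts 2 and 4, the decoder therefore finds its slots at all levels. By part 2 it also knows which slot a request refers to, so it can answer exactly the requests for sampled balls.

The decoder now simulates every step until the step ends or makes a read that parts 3 and 4 do not answer. If that read is a probe, the decoder still learns its address. Every simulated run is a prefix of the true run, and it contains all the cells and names that the step sees in its bundle.

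The hint in part 5 gives the position of the common address in the run of the lower step. It also gives the rank of the partner among the steps whose simulated runs contain that address. There are at most $D$ such steps, so the hint takes $O(\log(wL))$ bits.

From the hint the decoder learns two nodes of one ball, and hence all its nodes in between. Part 2 gives the slot of the ball in the first of them, and then its slot in each following one. The decoder outputs these edges. It obtains the edge leaving each covered level of each active ball, that is, $X$ distinct edges of the routing.

\medskip\noindent\emph{The length of the message.}
Part 1 takes at most $bNL$ bits, part 2 takes $O(NL\log(2k))$, part 3 takes at most $2w\cdot tNL/D\le NL$, and part 5 takes $O(NL\log(wL))$. We pad these parts to fixed lengths. For large $\kappa$ they add up to at most $M\lambda/4$ bits.

The length of part 4 depends only on the sample. Its expectation is at most
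\[
p(S+NL\lambda)\le2pC\,NL\lambda=c^2NL\lambda/32,
\]
so it exceeds $M\lambda/4\ge cNL\lambda/8$ with probability at most $c/4$.

Altogether, with probability at least $\frac14(\frac c2-\frac c4)=\frac c{16}$ over the routing and the sample, a message of at most $M\lambda/2$ bits makes the decoder output at least $M$ pairs of slots, all of which are edges.

On the other hand, fix any sample for which the messages are this short. There are at most $2^{M\lambda/2}$ messages, and each one decodes to a fixed set of pairs. By Lemma~\ref{lem:edges}, the probability that one of these sets has $M$ or more pairs, all of them edges, is at most
\[
2^{M\lambda/2}(e/\sigma)^M=(e\,2^{-\lambda/2})^M.
\]
This is below $c/16$ for large $\kappa$, a contradiction.
\end{proof}

\section{From Routings to Texts}\label{sec:texts}

We write one block of text per ball. To make the bound hold on compressible texts as well, we stretch different copies by different factors. Their entropies then add up, while $\delta$ stays as it is for a single stretch factor.

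\begin{theorem}\label{thm:main}
There is a constant $\epsilon_0>0$ with the following property. Let $n$ be large, let $b\ge0$, and let $k,r\ge1$ be integers with $b+\log k\le\epsilon_0\log n$ and $r\le\epsilon_0\log n$. Then there are a family of binary texts of length $n$ and a set of patterns such that:
\begin{enumerate}
\item every text has $\delta=O(n/(2^r\log n))$;
\item every pattern has length $O(2^r\log n)$ and occurs exactly $k$ times in every text;
\item every $(b,t)$-locator of $S$ bits for these texts and patterns satisfies
\[
t+1=\Omega\!\left(\frac{\log\bigl(\log n/(b+\log k+\log\log n)\bigr)}{\log\bigl(2+2^rS/(rn)\bigr)}\right).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\lambda=\lceil\kappa(b+\log(kw\log n))\rceil$ and $L=\lfloor\log n/(2\lambda)\rfloor$. For small $\epsilon_0$ we have $\lambda\le\frac14\log n$ and $r\le\frac1{16}\log n$. Thus $L\ge2$ and $n^{1/4}\le\sigma^L\le n^{1/2}$. We use $R=rR_0$ copies, where $R_0$ is chosen below. Copy $\rho$ has \emph{stretch} $u=2^{\lceil\rho/R_0\rceil}$, so there are $N_0=R_0k\sigma^L$ balls for each stretch $2,4,\ldots,2^r$.

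\medskip\noindent\emph{The texts.}
We write each letter with $\lambda$ bits and each copy number with $\lceil\log n\rceil$ bits. For a bit string $x$, let $\langle x\rangle_u$ be the result of inserting $u-1$ zeros after each bit. A ball with word $z$, in a copy $\rho$ of stretch $u$, has the \emph{block}
\[
\langle z[1\dd L]\rangle_u\;110\;\langle\rho\rangle_2\;\langle z[L+1\dd2L-1]\rangle_u,
\]
of length $\Theta(u\log n)$. The text of a routing lists the blocks by copy, and by name within each copy. It is then padded with zeros to length $n$.

The blocks have total length $\Theta(N_02^r\log n)$, and we take the largest $R_0$ for which they fit. Since $k\sigma^L2^r\log n=o(n)$, we get $N_0=\Theta(n/(2^r\log n))$.

\medskip\noindent\emph{The patterns.}
The pattern of the node $(\ell,\rho,y)$ is
\[
\langle y[1\dd L-\ell+1]\rangle_u\;110\;\langle\rho\rangle_2\;\langle y[L-\ell+2\dd L]\rangle_u.
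\]
The string $11$ occurs in the text only at the marker $110$ of each block. An occurrence of the pattern therefore aligns the two markers, and the next field forces the block to be in copy $\rho$. The remaining bits match exactly when $z[\ell\dd\ell+L-1]=y$. So the occurrences correspond to the $k$ balls in the node, which proves claim 2.

Given the node, the position of an occurrence and the name of its ball determine each other, independently of the routing. A locator for the texts is thus a locator for the routings. We have
\[
NL\lambda=\Theta(rN_0\log n)=\Theta(rn/2^r),\qquad
L=\Theta\!\left(\frac{\log n}{b+\log k+\log\log n}\right),
\]
and claim 3 follows from Theorem~\ref{thm:routing}.

\medskip\noindent\emph{The measure $\delta$.}
We count the distinct substrings of length $q$ according to where they start. Those that start in the padding are all equal. The copies whose stretch satisfies $u\log n\le16q$ have total length $O(N_0q)$, by a geometric sum, so they contribute $O(N_0q)$ substrings.

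Now consider a substring that starts in a copy with $u\log n>16q$. The blocks of this and later copies have length at least $uL\lambda\ge(u\log n)/4>q$, so the substring meets at most two blocks. It covers at most $q/u+1\le\frac1{16}\log n+1$ bits of their words. It is determined by these bits, its copy, its offset in its first block, and whether that block is the last of the copy. The number of such substrings is
\[
O(n^{1/16}\cdot R\cdot2^r\log n)=O(R_0\,n^{1/8}\log^2n)=O(N_0).
\]
Hence $d_q=O(N_0q)$ for all $q$, which is claim 1.
\end{proof}

\section{Consequences for Compressed Indexes}\label{sec:consequences}

Table~\ref{tab:bounds} summarizes the bounds. Throughout this section, $\epsilon\in(0,1)$ is any constant.

\begin{table}[t]
\centering
\begin{tabular}{l|l|l|l}
Source & Problem & Space & Probes or reads\\\hline
Corollary~\ref{cor:locate} & Locating & $O(n)$ bits & $\Omega(\log\log n)$\\
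Corollary~\ref{cor:gamma} & Locating & $O(\gamma\log(n/\gamma))$ words & $\Omega(\log\log n/\log\log\log n)$\\
Corollary~\ref{cor:delta} & Locating, $\delta=O(n/2^r)$ & $O(\delta\log(n/\delta))$ words & $\Omega(\log(\log n/r))$\\
Corollary~\ref{cor:sa} & $\SA$ and $\phi$ & $O(n)$ bits & $\Omega(\log\log n)$\\
Corollary~\ref{cor:ball} & Ball inheritance & $O(n)$ words & $\Omega(\log\log n)$\\\hline
\end{tabular}
\caption{Our lower bounds. Those for locating are per occurrence and hold for locators. The first two also hold for arbitrary algorithms on a packed pattern that occurs once.}
\label{tab:bounds}
\end{table}

\subsection{Locating}

\begin{corollary}\label{cor:locate}
Consider an index of $S$ bits for binary texts of length $n$, and patterns of length $O(\log n)$.
\begin{enumerate}
\item Every algorithm needs $\Omega(\log\log n/\log(2+S/n))$ probes to locate some pattern that occurs once.
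\item Every $(\log^{1-\epsilon}n,t)$-locator has $t+1=\Omega(\log\log n/\log(2+S/n))$, already on patterns that occur $\lceil\log^3n\rceil$ times.
\item If $S=O(n)$ and $b=o(\log n)$, every $(b,t)$-locator has $t=\omega(1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $r=1$. Take $k=1$ and $b=0$ for the first claim, and $k=\lceil\log^3n\rceil$ for the other two.
\end{proof}

In the second claim, the state has room for everything read by a search phase of $O(m)$ probes. The third claim says that a constant-time index of $O(n)$ bits cannot get by with $o(\occ)$ probes shared among the occurrences.

\begin{corollary}\label{cor:gamma}
Let an index use $O(f(n)\,\gamma\log(n/\gamma))$ words on every text, where $f(n)\ge1$. Then the first two bounds of Corollary~\ref{cor:locate} are $\Omega(\log\log n/\log(f(n)\log\log n))$. In particular, constant time requires $f(n)=\log^{\Omega(1)}n$.
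\end{corollary}
\begin{proof}
Binary texts have $\gamma=O(n/\log n)$, and $x\log(n/x)$ increases for $x\le n/e$. On these texts the index therefore takes $S=O(nf(n)\log\log n)$ bits.
\end{proof}

The texts behind Corollary~\ref{cor:gamma} are essentially incompressible. In terms of $\delta$, the obstacle persists on texts that compress by any subpolynomial factor.

\begin{corollary}\label{cor:delta}
Let $r$ be an integer with $\log\log n\le r\le\frac{\epsilon_0}5\log n$. Every $(r,t)$-locator that uses $O(\delta\log(n/\delta))$ words on all the texts with $\delta=O(n/2^r)$ has $t+1=\Omega(\log(\log n/r))$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $b=r$ and $k=2^{4r}$. On its texts the locator takes
\[
O\!\left(\frac{n}{2^r\log n}(r+\log\log n)\right)
\]
words, which is $S=O(rn/2^r)$ bits. The denominator of the bound is then constant.
\end{proof}

Here too $m=o(\occ)$, and the state exceeds the $O(mw)=O(2^{3r})$ bits that a search phase of $O(m)$ probes can read.

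\subsection{Single queries}

\begin{corollary}\label{cor:sa}
A structure of $S$ bits that computes $\SA[j]$ from $j$, or $\phi(i)$ from $i$, on binary texts of length $n$ needs $\Omega(\log\log n/\log(2+S/n))$ probes.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $r=b=1$ and $k=\lceil\log n\rceil$, so that the state can hold one position. For $\SA$, let it hold the start of the range of the pattern; each step is then one query. For $\phi$, let it hold the last entry of that range. The first step returns this entry, and step $i>1$ requests $p_{i-1}$ and returns $\phi(p_{i-1})$.
\end{proof}

For every $1\le t\le\log\log n$, Rao~\cite{Rao02} computes $\SA[j]$ in time $O(t)$ within $O(nt\log^{1/t}n)$ bits. The bound for $\SA$ is therefore tight whenever $S\ge n(\log\log n)^{1+\epsilon}$, up to the size of the plain suffix array.

In \emph{ball inheritance} \cite{CLP11}, $n=2^h$ balls are listed at the root of a perfect binary tree of height $h$, and each travels to its own leaf. Every tree node lists the balls that pass through it, in the order they have at the root. A query gives a tree node and an index in its list, and asks for the leaf of that ball.

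\begin{corollary}\label{cor:ball}
Ball inheritance within $Cn$ words, $C\ge1$, needs $\Omega(\log\log n/\log(2C))$ probes.
\end{corollary}
\begin{proof}
Let $b=1$, let $k$ be the least power of two with $k\ge h$, and define $\lambda$ and $L$ as in the proof of Theorem~\ref{thm:main}. Choose $R$, a power of two, so that $N=n$. Given a routing, order the balls at the root by their copy $\rho$ and then by $z[L+1\dd2L-1]$. Send each ball to the leaf whose address is $z[L],z[L-1],\ldots,z[1]$, followed by $\rho$ and the index of its first slot. This address encodes its name.

The balls in a node of level $\ell$ of the routing are consecutive in the list of the tree node with address $z[L],\ldots,z[\ell]$. If the state holds the start of that range, each step is one ball inheritance query. Since $NL\lambda=\Theta(n\log n)$ and $\log L=\Theta(\log\log n)$, Theorem~\ref{thm:routing} gives the bound.
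\end{proof}

\section{Conclusions}

We have shown that a $\log^{\Omega(1)}n$ factor in space is necessary for optimal-time locating in two settings: for all algorithms when the pattern is packed, and for locators however the pattern is read. For locators this holds even though the order of the output is free, the search is free, and occurrences can be derived from each other. Both results concern $O(n)$-bit indexes as well as those bounded by $\gamma\log(n/\gamma)$ words, and the second extends to $\delta\log(n/\delta)$ words for all $\delta=n^{1-o(1)}$.

\paragraph{Future work}
Two questions remain.
\begin{itemize}
\item Can an arbitrary algorithm locate in time $O(m+\occ)$ within $O(\gamma\log(n/\gamma))$ words? Our proof must simulate a step from a small sample of the memory. It does not apply when every output may depend on all the $\Theta(\occ)$ cells read so far.
\item In $O(n)$ bits, a gap remains between $\Omega(\log\log n)$ and $O(\log^\epsilon n)$. Our problem has $O(\log n)$ queries per word of input, and the logarithm of this ratio is as far as known cell-sampling bounds reach in linear space \cite{Sie04,Lar12}. A higher bound would seem to need a different method.
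\end{itemize}

\end{document}
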